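\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{question}[defn]{Question}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{conj}[defn]{Conjecture}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\II{\mathcal{I}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cliff}{Cliff}

\begin{document}

\title{Higher rank Clifford indices of complete intersection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of sections of semistable bundles of small slope and arbitrary rank on smooth complete intersection curves whose equations have large degree. In projective spaces of odd dimension this determines the smallest higher rank Clifford index of such a curve, and all bundles that compute it. For space curves we decide Mercat's conjecture in every rank.
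\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Special linear series on smooth plane curves have been understood since Max Noether. In \cite{FL21} Feyzbakhsh and Li extended the resulting Clifford inequality to semistable bundles of every rank: no bundle does better than a direct sum of line bundles. On complete intersection curves of higher codimension, linear series of small degree again come from the ambient space \cite{CL84, Bas96, Laz97, HLU20}. Much less is known about vector bundles on these curves, although a Clifford inequality for curves of type $(2,2,5)$ is a main step in the construction of stability conditions on the quintic threefold \cite{Li19}. In this article we find the smallest Clifford index over all ranks, for curves with equations of large degree in a projective space of odd dimension.

Let $C$ be a smooth complex projective curve of genus $g \geq 4$. For a vector bundle $E$ of rank $r$ and slope $\mu(E) = \deg(E)/r$ put
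\[
\Cliff(E) = \mu(E) - \frac{2 h^0(E)}{r} + 2.
\]
Following Lange and Newstead \cite{LN10}, the \emph{Clifford index} $\Cliff_r(C)$ is the minimum of $\Cliff(E)$ over all semistable $E$ of rank $r$ with $\mu(E) \leq g-1$ and $h^0(E) \geq 2r$. A bundle attaining the minimum \emph{computes} $\Cliff_r(C)$. For $r = 1$ this is the classical Clifford index.

From now on $C \subset \P^n$, $n \geq 3$, is a smooth complete intersection of hypersurfaces of degrees $a_1 \leq \dots \leq a_{n-1}$, and $d = a_1 \cdots a_{n-1}$. We never assume that $C$ is general. For $1 \leq k \leq n$ let
\[
A_k = \Lambda^k \big( T_{\P^n}(-1) \big).
\]

\begin{thm}
\label{thm:clifford}
Let $n = 2k-1$. There is a constant $a_0$, depending only on $n$, such that for $a_1 \geq a_0$ and all $r \geq 1$
\[
\Cliff_r(C) \geq \frac{n+1}{2n}\, d - 2.
\]
Equality holds if and only if $\binom{n}{k}$ divides $r$. In that case the only bundle computing $\Cliff_r(C)$ is a direct sum of copies of $A_k|_C$.
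\end{thm}

For space curves the minimum is $\tfrac{2}{3}d - 2$, and it is attained exactly in the ranks divisible by three. The bundle $A_2|_C = \Omega_{\P^3}(2)|_C$ is an instance of a construction of Mukai, see \cite{LMN12}. What is new is the lower bound and the uniqueness, with a constant $a_0$ that does not depend on the rank. Both follow from the next statement, in which $n$ is arbitrary.

\begin{thm}
\label{thm:small_slope}
There are constants $\varepsilon_0 > 0$ and $a_0$, depending only on $n$, with the following property. Let $a_1 \geq a_0$ and $1 \leq k \leq n$. Let $E$ be a semistable bundle of rank $r$ on $C$ with $0 \leq \mu(E) \leq (\tfrac{k}{n} + \varepsilon_0) d$. Then
\[
h^0(E) \leq r + \frac{n}{n+1-k} \cdot \frac{\deg E}{d}.
\]
If $\mu(E) = \tfrac{k}{n} d$, then equality holds if and only if $E$ is a direct sum of copies of $A_k|_C$.
\end{thm}

Much of the work on higher Clifford indices concerns the following form of a conjecture of Mercat \cite{Mer02}, see \cite[Conjecture 9.3]{LN10}.

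\begin{conj}
\label{conj:mercat}
The equality $\Cliff_r(C) = \Cliff_1(C)$ holds.
\end{conj}

It is true in all ranks for curves with $\Cliff_1 \leq 2$ \cite{LN10} and for plane curves \cite{FL21}, and in rank two for general curves \cite{BF18}. Counterexamples can be found in \cite{LMN12, FO12, FL21}. Newstead asks for which curves and ranks it holds \cite[Question 3.5]{New21}. We answer this for complete intersections of large degrees in $\P^3$. Let $\ell$ and $\kappa$ be the maximal lengths of the intersection of $C$ with a line and with a conic. By a theorem of Basili \cite{Bas96} we have $\Cliff_1(C) = d - 2 - \ell$ in this range.

\begin{thm}
\label{thm:mercat}
There is a constant $a_0$ such that the following holds for $n = 3$ and $a_1 \geq a_0$.
\begin{enumerate}
\item We have $\Cliff_2(C) = d - 2 - \max \{ \ell, \kappa/2 \}$. Thus Conjecture \ref{conj:mercat} holds in rank two if and only if $\kappa \leq 2\ell$.
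\item For all $r \geq 3$ we have $\Cliff_r(C) \leq \tfrac{5}{6} d - 2$, and Conjecture \ref{conj:mercat} fails.
\end{enumerate}
\end{thm}

Both alternatives in (i) occur (see Remark \ref{rmk:both}). We have not made $a_0$ explicit, and we do not compute $\Cliff_r(C)$ exactly in the remaining ranks. For even $n$ we only obtain the lower bound of Remark \ref{rmk:even}.

\begin{question}
What is $\min_r \Cliff_r(C)$ when $n$ is even and $a_1$ is large?
\end{question}

\subsubsection*{Ingredients in the proof}

Let $E$ be a globally generated sheaf on a divisor $Y \subset X$ of large degree. The kernel of $H^0(E) \otimes \OO_X \to E$ is unstable by the Bogomolov inequality, and a destabilizing subsheaf yields a sheaf on $X$ that carries the sections of $E$. For pencils this is Lazarsfeld's method \cite{Laz97}. Feyzbakhsh and Li \cite{FL21} treat all ranks at once by means of Harder--Narasimhan polygons on a surface. We cut the Harder--Narasimhan filtration of the kernel at a fixed slope, and show that $E$ lifts to $X$ up to a subsheaf whose rank is a small fraction of $\rk E$. The estimate does not depend on $X$, so it can be repeated until we reach $\P^n$.

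On $\P^n$ the filtration by order of vanishing bounds the number of sections. Because of the loss in each lifting step, this gives only an approximate bound on $C$. To remove the error we show that a sheaf close to the bound has many linear syzygies, and that most of them survive on $C$. A single such syzygy is a non-zero map from $A_k|_C$, and stability turns it into an exact inequality between slopes.

\subsubsection*{Plan of the paper}

Sections \ref{sec:stability} and \ref{sec:preparation} collect the facts on stability and on complete intersections that we need. Section \ref{sec:projective} treats sheaves on $\P^n$, and Section \ref{sec:lifting} transfers the results to complete intersections. Theorems \ref{thm:small_slope} and \ref{thm:clifford} are proved in Section \ref{sec:small}, and Theorem \ref{thm:mercat} in Section \ref{sec:space}.

\subsubsection*{Notation}

\begin{center}
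\begin{tabular}{r l}
$H$ & the hyperplane class \\
$W$ & the space $H^0(\P^n, \OO(1))$ of linear forms \\
$\mu(E)$ & the slope $\deg(E)/\rk(E)$ of a bundle on $C$ \\
$\nu(E)$ & the normalized slope, equal to $\mu(E)/d$ on $C$ \\
$\nu_{\max}(E)$ & the largest normalized slope of a subsheaf of $E$
\end{tabular}
\end{center}

\section{Slope stability}
\label{sec:stability}

We refer to \cite{HL10} for the results in this section. Let $X \subset \P^n$ be smooth and connected of dimension $m \geq 1$. For a coherent sheaf $B$ on $X$ put
\[
c(B) = \frac{c_1(B) \cdot H^{m-1}}{H^m}, \qquad \nu(B) = \frac{c(B)}{\rk B}, \qquad s(B) = \frac{2 \ch_2(B) \cdot H^{m-2}}{H^m},
\]
where $s$ is only defined for $m \geq 2$. The \emph{slopes} of a torsion-free sheaf are the values of $\nu$ on its Harder--Narasimhan factors. There is no non-zero map $B \to B'$ if all slopes of $B$ exceed all slopes of $B'$. In particular, a globally generated sheaf has non-negative slopes.

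In characteristic zero, tensor products of semistable sheaves are semistable. On a curve, exterior powers of stable bundles are polystable. The bundle $\Omega_{\P^n}$ is stable with $\nu = -\tfrac{n+1}{n}$. Combined with the Hodge index theorem, the Bogomolov inequality takes the following form.

\begin{thm}[Bogomolov inequality]
\label{thm:bogomolov}
Let $m \geq 2$, and let $B$ be torsion-free with Harder--Narasimhan factors of ranks $\rho_i$ and slopes $\nu_i$. Then $s(B) \leq \sum_i \rho_i \nu_i^2$.
\end{thm}

Let $\iota \colon Y \to X$ be the inclusion of a smooth divisor in $|aH|$, and let $E$ be a sheaf of rank $r$ on $Y$. By Grothendieck--Riemann--Roch
\begin{equation}
\label{eq:grr}
c(\iota_* E) = ra, \qquad s(\iota_* E) = 2a\, c(E) - r a^2,
\end{equation}
where $c(E)$ is computed on $Y$.

\section{Preparation}
\label{sec:preparation}

The first lemma is standard, see for instance \cite[Section 4]{HLU20}.

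\begin{lem}
\label{lem:chain}
There are smooth complete intersections $C = X_1 \subset X_2 \subset \dots \subset X_n = \P^n$ such that $X_i$ is a divisor in $|a_i H|$ on $X_{i+1}$.
\end{lem}

\begin{proof}
Suppose that $X_{i+1}$ has been constructed, that $i \geq 2$, and that $C$ is cut out in $X_{i+1}$ by forms of degrees $a_1, \dots, a_i$. The sheaf $\II_{C/X_{i+1}}(a_i)$ is globally generated, and a general section of it can replace the last of these forms. Its zero locus $X_i$ is smooth outside $C$ by Bertini's theorem. It is smooth along $C$, because a general section of the globally generated bundle $N^{\vee}_{C/X_{i+1}}(a_i)$ of rank $i \geq 2$ has no zero.
\end{proof}

The bundle $A_k$ has rank $\binom{n}{k}$ and $\nu(A_k) = \tfrac{k}{n}$. It is generated by its $\binom{n+1}{k}$ sections, and it satisfies $\Hom(A_k, A_k) = \C$ and $\Ext^1(A_k, A_k) = 0$ by \cite{Bei78}.

\begin{lem}
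\label{lem:restriction}
\begin{enumerate}
\item Fix a vector bundle $B$ on $\P^n$. If $a_1$ is large, then $H^0(B) \to H^0(B|_C)$ is bijective.
\item If $a_1$ is large, then $A_k|_C$ is stable for $1 \leq k \leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $H^i(B(-m)) = 0$ for $i < n$ and $m \gg 0$. Hence (i) follows from the Koszul resolution of $\OO_C$.

Let $Q$ be a quotient bundle of $A_1|_C$ with $0 < \rk Q < n$. It is globally generated. It is not trivial, since $H^0(Q^{\vee}) \subset H^0(\Omega_{\P^n}(1)|_C) = 0$. Thus $\det Q$ has at least two sections. By \cite[Exercise 4.12]{Laz97} the gonality of $C$ is at least $(a_1 - 1) a_2 \cdots a_{n-1}$. For $a_1 > n$ this gives $\deg Q > \tfrac{n-1}{n} d$, so $A_1|_C$ is stable. Therefore $A_k|_C$ is polystable. It is simple by (i), and hence stable.
\end{proof}

It will be convenient to work with a \emph{sequence} of curves $C \subset \P^n$ for which $a_1 \to \infty$, each with a chain as in Lemma \ref{lem:chain}. Sheaves and spaces of sections may then vary along the sequence, and we suppress the index. The symbol $o(1)$ stands for a quantity that tends to zero along the sequence, and $o(r) = r \cdot o(1)$. Ranks may or may not stay bounded.

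\section{Bounds on projective space}
\label{sec:projective}

For an integer $m \geq 0$ and $m \leq x \leq m+1$ define
\[
\psi(x) = \frac{(n+1) \binom{m+n+1}{n+1}}{(n+1)(m+1) - nx}.
\]
This is a continuous and strictly increasing function on $[0, \infty)$ with $\psi(m) = \binom{m+n}{n}$. For $0 \leq k \leq n$ we have
\begin{equation}
\label{eq:psi}
\psi\left(\frac{k}{n}\right) = \frac{n+1}{n+1-k} = \frac{\binom{n+1}{k}}{\binom{n}{k}}, \qquad \psi\left(1 + \frac{k}{n}\right) = \frac{(n+1)(n+2)}{n+2-k}.
\end{equation}

The next lemma is an estimate of Le Potier--Simpson type, compare \cite[Section 3.3]{HL10}. For other bounds that are linear in the rank see \cite{CHR24} and \cite[Section 3]{Pol26}. We include the short proof, which is the degree count behind the Pl\"ucker formulas.

\begin{lem}
\label{lem:jets}
Let $F$ be a torsion-free sheaf of rank $r$ on $\P^n$ with $\nu_{\max}(F) \leq x$, where $x \geq 0$. Let $V \subset H^0(F)$, and let $M$ be the kernel of $V \otimes \OO \to F$. Then $\dim V \leq \psi(x) r$, and all slopes of $M$ are at most $x - \tfrac{n+1}{n}$.
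\end{lem}

\begin{proof}
Degrees can be computed on the open set where $F$ is locally free, so we work there. Let $M_0 = V \otimes \OO$, and for $i \geq 1$ let $M_i$ be the kernel of the Taylor map from $V \otimes \OO$ to the bundle of $(i-1)$-jets of $F$. Then $M_1 = M$, we have $M_i = 0$ for $i \gg 0$, and
\[
M_i / M_{i+1} \subset \Sym^i \Omega \otimes F.
\]
Put $\tau = \tfrac{n+1}{n}$. All slopes of $M_i/M_{i+1}$ are at most $x - i\tau$, which proves the claim about $M$.

The rank $n_i$ of $M_i/M_{i+1}$ is at most $r \binom{i+n-1}{n-1}$. Since $c(M_0) = 0$, we have $\sum_i n_i (x - i\tau) \geq 0$. With $m = \lfloor x \rfloor$ we get
\[
\big( (m+1)\tau - x \big) \dim V \leq \tau \sum_{i \geq 0} n_i (m+1-i) \leq \tau r \sum_{i=0}^{m} (m+1-i) \binom{i+n-1}{n-1} = \tau r \binom{m+n+1}{n+1}. \qedhere
\]
\end{proof}

For a sheaf $F$ on a subvariety of $\P^n$ and $V \subset H^0(F)$, consider the space of linear syzygies in the sense of \cite{Gre84},
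\[
Z_k(F, V) = \ker \left( \Lambda^k W \otimes V \to \Lambda^{k-1} W \otimes H^0(F(1)) \right).
\]
The Koszul complex is locally split, and $A_k^{\vee}$ is the kernel of $\Lambda^k W \otimes \OO \to \Lambda^{k-1} W \otimes \OO(1)$. Therefore
\begin{equation}
\label{eq:syzygy}
Z_k(F, V) \subset \Hom(A_k, F).
\end{equation}

\begin{defn}
Let $1 \leq k \leq n$. Consider a sequence of pairs $(F, V)$, where $F$ is torsion-free of rank $r > 0$ on a smooth subvariety of $\P^n$ and $V \subset H^0(F)$. We call it \emph{$k$-extremal} if
\[
\nu_{\max}(F) \leq \frac{k}{n} + o(1) \quad \text{and} \quad \dim V \geq \psi\left(\frac{k}{n}\right) r - o(r).
\]
\end{defn}

\begin{prop}
\label{prop:syzygies}
A $k$-extremal sequence on $\P^n$ satisfies $\dim Z_k(F, V) \geq r / \binom{n}{k} - o(r)$.
\end{prop}

\begin{proof}
Put $u = r/\binom{n}{k}$ and $(F_k, V_k) = (F, V)$. For $j = k, \dots, 1$ define
\[
F_{j-1} = \ker(V_j \otimes \OO \to F_j) \otimes \OO(1), \qquad V_{j-1} = H^0(F_{j-1}) = \ker\big( W \otimes V_j \to H^0(F_j(1)) \big).
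\]
We claim that
\[
\nu_{\max}(F_j) \leq \frac{j}{n} + o(1), \qquad \rk F_j = \binom{n}{j} u + o(r), \qquad \dim V_j = \binom{n+1}{j} u + o(r).
\]
For $j = k$ this follows from the hypothesis and Lemma \ref{lem:jets}. Assume the claim for some $j \geq 1$. By Lemma \ref{lem:jets} and \eqref{eq:psi}, the subsheaf of $F_j$ generated by $V_j$ has rank $\binom{n}{j} u + o(r)$. Hence $\rk F_{j-1} = \binom{n}{j-1} u + o(r)$. The same lemma gives $\nu_{\max}(F_{j-1}) \leq \tfrac{j-1}{n} + o(1)$, and then the upper bound on $\dim V_{j-1}$. Finally, we apply it to $F_j(1)$ and obtain
\[
\dim V_{j-1} \geq (n+1) \binom{n+1}{j} u - \frac{(n+1)(n+2)}{n+2-j} \binom{n}{j} u - o(r) = \binom{n+1}{j-1} u - o(r).
\]
This proves the claim. In particular, $\dim V_0 = u + o(r)$.

For $1 \leq j < k$ we have $H^0(F_j(1)) \subset \Sym^2 W \otimes V_{j+1}$, and so $V_{j-1} \subset \Lambda^2 W \otimes V_{j+1}$. Thus the elements of $V_0 \subset W^{\otimes k} \otimes V$ are alternating in every pair of adjacent factors $W$. They also lie in $W^{\otimes (k-1)} \otimes V_{k-1}$. This means that $V_0 \subset Z_k(F, V)$.
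\end{proof}

\section{Bounds on complete intersections}
\label{sec:lifting}

Let $\varphi_X(x)$ be the supremum of $h^0(E)/\rk E$ over all non-zero torsion-free sheaves $E$ on $X$ with $\nu_{\max}(E) \leq x$. In this section we prove the following statement.

\begin{thm}
\label{thm:asymptotic}
Take a sequence of curves with $a_1 \to \infty$, and fix $1 \leq i \leq n$.
\begin{enumerate}
\item For every $x \geq 0$ we have $\varphi_{X_i}(x) \leq \psi(x) + o(1)$.
\item A $k$-extremal sequence $(E, V)$ on $X_i$ with $\rk E = r$ satisfies $\dim Z_k(E, V) \geq r / \binom{n}{k} - o(r)$.
\end{enumerate}
\end{thm}

Since $\psi$ is continuous, the bound in (i) also holds for $\varphi_{X_i}(x + o(1))$.

\subsection{Lifting from a divisor}

\begin{prop}
\label{prop:lifting}
Given $x \geq 0$ and $0 < \varepsilon < 1$, there is a number $a(x, \varepsilon)$ with the following property. Let $X \subset \P^n$ be smooth and connected of dimension at least two, and let $Y \in |aH|$ be a smooth divisor with $a \geq a(x, \varepsilon)$. Let $E$ be a torsion-free sheaf of rank $r$ on $Y$ that is generated by $V \subset H^0(E)$ and satisfies $\nu_{\max}(E) \leq x$. Then there are a torsion-free quotient $F$ of $V \otimes \OO_X$ and a subsheaf $E' \subset E$ such that
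\begin{enumerate}
\item the map $V \otimes \OO_X \to E/E'$ factors through $F$,
\item $\nu_{\max}(F) \leq x + \varepsilon$,
\item $\rk F \leq (1 + \varepsilon) r$,
\item $\rk E' \leq \varepsilon r$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $y = x + \varepsilon$ and $w = \max\{y, 2x/\varepsilon\}$. We take $a$ so large that
\begin{equation}
\label{eq:a_large}
a \geq 2w, \qquad \varepsilon (a \varepsilon - w^2) \geq (1 + \varepsilon) w^2.
\end{equation}
For a sheaf $B$ on $X$ let $\delta(B) = -a\, c(B) - s(B)$. This function is additive in exact sequences, and $\delta(\OO_X) = 0$. By \eqref{eq:grr} every sheaf $N$ on $Y$ satisfies $\delta(\iota_* N) = -2a\, c(N)$. If $B$ is torsion-free with Harder--Narasimhan factors of ranks $\rho_i$ and slopes $-t_i$, then Theorem \ref{thm:bogomolov} says that
\begin{equation}
\label{eq:delta}
\delta(B) \geq \sum_i \rho_i t_i (a - t_i).
\end{equation}

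\emph{Construction.} Let $K$ be the kernel of $V \otimes \OO_X \to \iota_* E$. Since $V \otimes \OO_X(-a) \subset K \subset V \otimes \OO_X$, the slopes of $K$ lie in $[-a, 0]$. Let $M \subset K$ be the part of the Harder--Narasimhan filtration with slopes at least $-w$, and let $G = (V \otimes \OO_X)/M$. There is an exact sequence
\[
0 \to K/M \to G \to \iota_* E \to 0.
\]
As $K/M$ is torsion-free, the torsion subsheaf $T \subset G$ embeds into $E$. Let $G' \subset G$ be the preimage of the part of the Harder--Narasimhan filtration of $G/T$ with slopes greater than $y$. We define $F = G/G'$, and we let $E'$ be the image of $G'$ in $E$. Then (i) and (ii) hold.

\emph{The rank of $F$.} We have $c(G) = -c(M) \geq 0$, and \eqref{eq:delta} gives
\begin{equation}
\label{eq:delta_M}
\delta(M) \geq (a - w)\, c(G) \geq 0.
\end{equation}
The slopes of $K/M$ lie in $[-a, -w)$, and $c(K/M) = c(G) - ra \geq -ra$. Using \eqref{eq:delta} again, we get
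\[
2axr \geq \delta(K) \geq \delta(K/M) \geq w \big( a \rk G + c(K/M) \big) \geq wa (\rk G - r).
\]
Thus $\rk F \leq \rk G \leq (1 + 2x/w) r$, which implies (iii).

\emph{The rank of $E'$.} Let $r' = \rk E'$, let $\rho = \rk G'$, and let $t$ be the rank of $T$ on $Y$. The sheaf $G'/T$ is locally free at the generic point of $Y$, so $r' \leq \rho + t$. Moreover, $c(G') \geq y\rho + at$.

Let $K' \subset K/M$ be the kernel of $G' \to \iota_* E'$. Multiplication by the equation of $Y$ embeds $(G'/T)(-a)$ into $K'$ as a subsheaf of full rank. Hence the slopes of $K'$ lie in $(y - a, -w)$. Since $y \leq w \leq a/2$, inequality \eqref{eq:delta} yields $\delta(K') \geq \rho y (a - y) \geq \rho y (a - w)$. We add \eqref{eq:delta_M} and use $a \geq 2y$ to obtain
\[
\delta(M) + \delta(K') \geq (a - w) \big( c(F) + c(G') + y \rho \big) \geq (a - w) \big( c(F) + 2 y r' \big).
\]
On the other hand, $V \otimes \OO_X$ has a filtration with factors $M$, $K'$, $\iota_* E'$ and $F$. The slopes of $F$ lie in $[0, y]$, so $s(F) \leq y\, c(F)$. Together with $c(E') \leq x r'$ this shows that
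\[
\delta(M) + \delta(K') = 2a\, c(E') + a\, c(F) + s(F) \leq 2a x r' + (a + y)\, c(F).
\]
Comparing the two estimates gives
\[
2 (a \varepsilon - wy)\, r' \leq (w + y)\, c(F) \leq 2 w^2 \rk F.
\]
Now (iv) follows from (iii), \eqref{eq:a_large} and $y \leq w$.
\end{proof}

\subsection{Induction along the chain}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
For $i = n$ this is Lemma \ref{lem:jets} and Proposition \ref{prop:syzygies}. We assume the theorem for $X = X_{i+1}$ and prove it for $Y = X_i$.

(i) Fix $0 < \varepsilon < 1$, suppose that $a_i \geq a(x, \varepsilon)$, and put $\lambda = \tfrac{1+\varepsilon}{1-\varepsilon} \varphi_X(x + \varepsilon)$. We show by induction on $r$ that $h^0(E) \leq \lambda r$ for all torsion-free $E$ of rank $r$ on $Y$ with $\nu_{\max}(E) \leq x$. We may assume that $E$ is generated by $V = H^0(E)$. Take $F$ and $E'$ from Proposition \ref{prop:lifting}. The kernel of $V \to H^0(F)$ is contained in $H^0(E')$, and $\rk E' < r$. Therefore
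\[
h^0(E) \leq h^0(E') + h^0(F) \leq \lambda \varepsilon r + (1 + \varepsilon) \varphi_X(x + \varepsilon)\, r = \lambda r.
\]
Since $\varepsilon$ is arbitrary and $\psi$ is continuous, (i) follows.

(ii) By (i) the subsheaf generated by $V$ has rank $r - o(r)$, so we may assume that $V$ generates $E$. We apply Proposition \ref{prop:lifting} with $x = \tfrac{k}{n} + \varepsilon$, where $\varepsilon$ tends to zero slowly enough along the sequence. Then $\rk E' = o(r)$. By (i), both $h^0(E')$ and $h^0(E'(1))$ are $o(r)$.

The image $\overline{V}$ of $V$ in $H^0(F)$ thus has dimension $\dim V - o(r)$. Hence $(F, \overline{V})$ is $k$-extremal, and part (i) for $X$ gives $\rk F = r + o(r)$. By induction, the preimage of $Z_k(F, \overline{V})$ in $\Lambda^k W \otimes V$ has dimension at least $r/\binom{n}{k} - o(r)$. By Proposition \ref{prop:lifting}(i), the Koszul differential of $E$ maps this preimage into $\Lambda^{k-1} W \otimes H^0(E'(1))$. That space has dimension $o(r)$, and the claim follows.
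\end{proof}

\section{Small slope and the Clifford index}
\label{sec:small}

We now pass from approximate to exact statements. For a bundle $E$ on $C$ let $M_E$ be the kernel of $H^0(E) \otimes \OO_C \to E$.

\begin{prop}
\label{prop:kernel}
There are $\varepsilon_0 > 0$ and $a_0$ such that the following holds for $a_1 \geq a_0$ and $1 \leq k \leq n$. If $E$ is a bundle on $C$ with $\nu_{\max}(E) \leq \tfrac{k}{n} + \varepsilon_0$, then all slopes of $M_E$ are at most $-\tfrac{n+1-k}{n}$.
\end{prop}

\begin{proof}
Suppose not. Then for some $k$ there is a sequence of curves with $a_1 \to \infty$, bundles $E$ with $\nu_{\max}(E) \leq \tfrac{k}{n} + o(1)$, and semistable subbundles $N \subset M_E$ with $\nu(N^{\vee}) < \tfrac{k'}{n}$, where $k' = n+1-k$.

Let $V \subset H^0(E)$ be the smallest subspace with $N \subset V \otimes \OO_C$. Then $V^{\vee}$ injects into $H^0(N^{\vee})$. Let $E_1 \subset E$ be the subsheaf generated by $V$. Theorem \ref{thm:asymptotic}(i) gives $\rk E_1 \geq (\tfrac{k'}{n+1} - o(1)) \dim V$. Since $N$ maps to zero in $E_1$, we get
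\[
\rk N \leq \dim V - \rk E_1 \leq \left( \frac{k}{n+1} + o(1) \right) \dim V.
\]
Now $\psi(\tfrac{k'}{n}) = \tfrac{n+1}{k}$, so $(N^{\vee}, V^{\vee})$ is $k'$-extremal. By Theorem \ref{thm:asymptotic}(ii) and \eqref{eq:syzygy} there is eventually a non-zero map $A_{k'}|_C \to N^{\vee}$. This is impossible, because $A_{k'}|_C$ is stable with $\nu = \tfrac{k'}{n}$ by Lemma \ref{lem:restriction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small_slope}]
Let $E_1 \subset E$ be the subsheaf generated by $H^0(E)$. Semistability and $\mu(E) \geq 0$ imply $\deg E_1 \leq \deg E$. The inequality now follows from Proposition \ref{prop:kernel}, since
\[
\deg E \geq \deg E_1 = -\deg M_E \geq \big( h^0(E) - r \big) \frac{n+1-k}{n}\, d.
\]

By Lemma \ref{lem:restriction}, direct sums of $A = A_k|_C$ attain equality. Conversely, let $\mu(E) = \tfrac{k}{n} d$ and $h^0(E) = \psi(\tfrac{k}{n}) r$. Any sequence of such bundles is $k$-extremal. By Theorem \ref{thm:asymptotic}(ii) we can therefore enlarge $a_0$ so that every such $E$ receives a non-zero map from $A$. As $A$ is stable of the same slope, we get an exact sequence
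\[
0 \to A \to E \to E'' \to 0,
\]
where $E''$ is zero or semistable of that slope. The inequality for $E''$ must be an equality, and $H^0(E) \to H^0(E'')$ must be surjective. By induction on the rank, $E''$ is a direct sum of copies of $A$.

It remains to lift each summand $A \subset E''$ to $E$. Let $R$ be the kernel of $H^0(A_k) \otimes \OO \to A_k$ on $\P^n$. Lifting sections gives a map $f \colon H^0(A_k) \otimes \OO_C \to E$ that sends $R|_C$ into the subbundle $A \subset E$. By Lemma \ref{lem:restriction}(i) the induced map $R|_C \to A$ is the restriction of a map $R \to A_k$. The latter extends to $H^0(A_k) \otimes \OO$, because $\Ext^1(A_k, A_k) = 0$. Subtracting this extension from $f$ gives the required lift.
\end{proof}

Bundles of larger slope are handled by twisting.

\begin{lem}
\label{lem:large_slope}
If $a_1$ is large, then every semistable bundle $E$ on $C$ with $0 \leq \mu(E) \leq g-1$ satisfies
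\[
\Cliff(E) \geq \min\{\mu(E), 2d\} - 2\psi(3).
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:asymptotic}(i) we may assume that $\varphi_C(3) \leq \psi(3) + 1$. This settles the case $\mu(E) \leq 3d$. Let $\mu(E) > 3d$. Choose integers $j_- \leq 0 \leq j_+$ such that $E(j_-)$ and $K_C \otimes E(j_+)^{\vee}$ both have slope in $[2d, 3d]$. The function $\Cliff$ is invariant under Serre duality, so $\Cliff(E(j_{\pm})) \geq 2d - 2\psi(3)$.

Two linear forms without a common zero on $C$ give exact sequences
\[
0 \to E(j-1) \to E(j)^{\oplus 2} \to E(j+1) \to 0.
\]
Hence $j \mapsto h^0(E(j))$ is convex, and $j \mapsto \Cliff(E(j))$ is concave. The bound for $j = 0$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clifford}]
Put $\mu_0 = \tfrac{k}{n} d = \tfrac{n+1}{2n} d$. Let $E$ be semistable of rank $r$ with $\mu(E) \leq g-1$ and $h^0(E) \geq 2r$. If $\mu(E) > \mu_0 + \varepsilon_0 d$, then Lemma \ref{lem:large_slope} gives $\Cliff(E) > \mu_0 - 2$ once $a_1$ is large.

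Otherwise Theorem \ref{thm:small_slope} applies. Since $n + 1 - k = k$, it says that $h^0(E)/r \leq 1 + \mu(E)/\mu_0$. This forces $\mu(E) \geq \mu_0$, and
\[
\Cliff(E) \geq \mu(E) \left( 1 - \frac{2}{\mu_0} \right) \geq \mu_0 - 2.
\]
Equality holds exactly if $\mu(E) = \mu_0$ and $h^0(E) = 2r$. By Theorem \ref{thm:small_slope} the bundles with these invariants are the direct sums of copies of $A_k|_C$. They are allowed in the definition of $\Cliff_r(C)$, because $\mu_0 \leq \tfrac{d}{2} (\sum a_i - n - 1) = g - 1$.
\end{proof}

\begin{rmk}
\label{rmk:even}
We have $\psi(\tfrac{n+1}{2n}) = 2$ for every $n$. Hence Theorem \ref{thm:asymptotic}(i) and Lemma \ref{lem:large_slope} show that $\inf_r \Cliff_r(C) \geq (\tfrac{n+1}{2n} - o(1)) d$ for even $n$ as well.
\end{rmk}

\section{Space curves and Mercat's conjecture}
\label{sec:space}

In this section $n = 3$ and $a_1$ is large. By \cite{Bas96} the gonality of $C$ is $d - \ell$, and $\Cliff_1(C) = d - 2 - \ell$. We have $\ell \geq 4$ by \cite[Theorem 1.4]{HLU20}, and $\ell \leq a_2 = d/a_1$ by B\'ezout's theorem.

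\subsection{Rank two}

The reduction to $\det E$ in the following proof is due to Paranjape and Ramanan \cite{PR88}. It is used in the same way in \cite[Section 5]{LN10}.

\begin{proof}[Proof of Theorem \ref{thm:mercat}(i)]
\emph{The upper bound.} Direct sums of line bundles show that $\Cliff_2(C) \leq d - 2 - \ell$. Assume that $\kappa > 2\ell$, and let $\Gamma$ be a conic meeting $C$ in length $\kappa$. A singular conic meets $C$ in length at most $2\ell$, so $\Gamma$ is smooth. The five quadrics through $\Gamma$ define a morphism from $C$ to a smooth quadric in $\P^4$. Its image spans $\P^4$, and the pullback of $\OO(1)$ has degree $2d - \kappa$.

Identify this quadric with the Lagrangian Grassmannian of a symplectic space $U$ of dimension four, and let $E$ be the pullback of the universal quotient of $U \otimes \OO$. The kernel of $\Lambda^2 U \to H^0(\det E)$ is spanned by a non-degenerate two-vector. Hence $U$ injects into $H^0(E)$, and no line subbundle of $E$ contains two independent sections from $U$. Every quotient line bundle thus has at least three sections, and so degree at least $d - \ell > \mu(E)$. Therefore $E$ is stable, and $\Cliff(E) \leq d - 2 - \kappa/2$.

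\emph{The lower bound.} Suppose that $E$ is semistable of rank two with $\mu(E) \leq g-1$, $h = h^0(E) \geq 4$, and $\Cliff(E) < d - 2 - \max\{\ell, \kappa/2\}$. Lemma \ref{lem:large_slope} gives $\mu(E) \leq d + 2\psi(3)$.

Write $\gamma = \Cliff_1(C)$, and assume that a line subbundle $L \subset E$ has two sections. Then $\Cliff(L) \geq \gamma$ and $\deg L \geq \gamma + 2$. The degree of $E/L$ lies in $[\gamma + 2, 2g - 4 - \gamma]$, and every line bundle in this range has Clifford index at least $\gamma$. This gives $\Cliff(E) \geq \gamma$, a contradiction. Hence the kernel of $\Lambda^2 H^0(E) \to H^0(\det E)$ contains no non-zero decomposable vector. It follows that $V = H^0(\det E)$ has dimension at least $2h - 3 \geq 5$.

Let $L_1 \subset \det E$ be the subsheaf generated by $V$. We may assume that $\nu(L_1) \leq \tfrac{9}{4}$. Apply Proposition \ref{prop:lifting} twice, with $\varepsilon = \tfrac{1}{4}$. In rank one it gives $E' = 0$ and $\rk F = 1$. We obtain a sheaf $\II_Z(m)$ on $\P^3$ with $\dim Z \leq 1$ and $m \leq 2$ that is generated by $V$ and surjects onto $L_1$. Since $\dim V \geq 5$, we have $m = 2$ and $h \leq 6$. The scheme $B = Z \cap C$ is finite, say of length $\beta$, and $L_1 = \OO_C(2)(-B)$. Thus $\Cliff(E) \geq d - \beta/2 - h + 2$. If $h_B$ denotes the Hilbert function of $B$, we have shown that
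\[
\beta > \max\{2\ell, \kappa\} + 8 - 2h, \qquad h_B(2) \leq 13 - 2h.
\]
Recall that $h_B$ is strictly increasing until it reaches $\beta$.
\begin{enumerate}
\item If $h = 6$, then $h_B(2) \leq 1$ and $\beta > 4$, which is impossible.
\item If $h = 5$, then $h_B(2) \leq 3$ and $\beta > 2\ell - 2 \geq 6$. So $B$ lies on a line, contradicting $\beta > \ell$.
\item If $h = 4$, then $h_B(2) \leq 5$ and $\beta > \max\{2\ell, \kappa\} \geq 8$. If $B$ were planar, it would lie on a conic, contradicting $\beta > \kappa$. So $h_B(1) = 4$ and $h_B(2) = 5$. Macaulay's bound for the first difference of $h_B$ gives $h_B(3) = 6$ and $h_B(4) = 7$. This is maximal growth. By Gotzmann's persistence theorem \cite{Got78} the cubics through $B$ define a scheme with Hilbert polynomial $t + 3$. That scheme contains a line, whose ideal in it has length two. Hence $\beta \leq \ell + 2$, a contradiction. \qedhere
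\end{enumerate}
\end{proof}

\begin{rmk}
\label{rmk:both}
Subschemes of length nine on smooth conics form a family of dimension $17$, and containing one of them imposes $18$ conditions on $C$. So a general $C$ has $\kappa \leq 2\ell$. Now let $C$ be general among the complete intersections through nine fixed points of a smooth conic. Collinear schemes of length five that contain $0$, $1$ or $2$ of these points form families of dimension $9$, $6$ and $3$. They impose $10$, $8$ and $6$ further conditions. Thus $\ell = 4$ and $\kappa \geq 9$ for such a curve.
\end{rmk}

\subsection{Rank at least three}

\begin{lem}
\label{lem:examples}
For $r = 3, 4, 5$ there is a stable vector bundle $E_r$ of rank $r$ on $\P^3$ with $c_1(E_r) = r - 1$ and $h^0(E_r) \geq 2r$.
\end{lem}

\begin{proof}
Let $E_3 = A_2 = \Omega(2)$. Let $L$ be a line. Since $H^2(\Omega(1)) = 0$, a nowhere vanishing section of $\mathcal{E}xt^1(\II_L(1), A_2) = A_2(1)|_L$ defines a locally free extension
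\[
0 \to A_2 \to E_4 \to \II_L(1) \to 0.
\]
Up to a twist, these extensions appear in Schmidt's classification \cite[Section 6]{Sch21}. Finally, let $E_5$ be the cokernel of $(\sigma_1, \sigma_2) \colon \OO \to A_2^{\oplus 2}$, where $\sigma_1, \sigma_2$ are independent sections without zeros. We have $h^0(E_4) = 8$, $h^0(E_5) = 11$, and $H^0(E_r(-1)) = 0$.

If $E_r$ is not stable, it has a proper saturated subsheaf $N$ of rank $t$ with $c_1(N) \geq t$. The vanishing of $H^0(E_r(-1))$ gives $t \geq 2$. For $r = 4$ the intersection $N \cap A_2$ then has slope at least $1$, which is impossible. For $r = 5$ the preimage of $N$ in $A_2^{\oplus 2}$ is saturated, with slope at least $\tfrac{t}{t+1}$. Hence $t = 2$, and this preimage is a copy of $A_2$. But then $\sigma_1$ and $\sigma_2$ are proportional.
\end{proof}

The next lemma is a variant of Bogomolov's restriction argument \cite[Section 7.3]{HL10}.

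\begin{lem}
\label{lem:almost_semistable}
Fix a semistable vector bundle $B$ on $\P^3$. For $a_1 \to \infty$ all normalized slopes of $B|_C$ are $\nu(B) + o(1)$.
\end{lem}

\begin{proof}
Write $\rho = \rk B$ and $\nu = \nu(B)$. Let $Y \subset X$ be a step of degree $a$ in the chain of Lemma \ref{lem:chain}. Assume that the slopes of $B|_X$ lie in $[\nu - \eta, \nu + \eta]$ with $\eta = o(1)$. Let $Q$ be the last Harder--Narasimhan factor of $B|_Y$, and let $K$ be the kernel of $B|_X \to \iota_* Q$. The slopes of $K$ lie between $p = \nu - \eta - a$ and $q = \nu + \eta$. Theorem \ref{thm:bogomolov} gives $s(K) \leq (p + q)\, c(K) - \rho p q$. By \eqref{eq:grr} this reads
\[
2a \big( c(Q) - \nu \rk Q \big) \geq s(B) - \rho a \eta - \rho (\nu^2 + \eta^2).
\]
So $\nu(Q) \geq \nu - o(1)$. As the rank is fixed, all slopes of $B|_Y$ are $\nu + o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mercat}(ii)]
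Let $m = \lfloor \tfrac{5}{6} d \rfloor$. Every $r \geq 3$ is the rank of a direct sum of copies of $E_3|_C$, $E_4|_C$ and $E_5|_C$. By Lemmas \ref{lem:restriction}, \ref{lem:examples} and \ref{lem:almost_semistable}, this sum has at least $2r$ sections, and all its subbundles have $\mu \leq m$. Among the bundles of rank $r$ with these two properties, let $E$ have maximal degree.

Suppose that $\mu(E) < m$. Let $E_1 \subsetneq E$ be the largest subbundle with $\mu(E_1) = m$, or zero if there is none. Enlarge $E$ by an elementary modification of length one at a point $P$, in a direction that is not contained in the fiber of $E_1$. The degree of a subbundle $N$ increases by one if its fiber at $P$ contains this direction, and is unchanged otherwise. In the first case $N \not\subset E_1$, so $\deg N \leq m \rk N - 1$. The new bundle therefore has both properties, contradicting maximality.

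Thus $E$ is semistable of slope $m \leq g - 1$, and $\Cliff_r(C) \leq m - 2$. For $a_1 > 6$ this is less than $d - 2 - \ell$.
\end{proof}

\end{document}
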